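\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\LARGE On the local power of Chatterjee's rank correlation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{SDH} showed that the independence test based on Chatterjee's rank correlation has only trivial power against rotation and mixture alternatives at distance $n^{-1/2}$ from the null, whereas the tests based on Hoeffding's $D$, Blum--Kiefer--Rosenblatt's $R$, and Bergsma--Dassios--Yanagimoto's $\tau^*$ detect these alternatives. This paper gives a short proof of their theorem in full. The main observation is that exchanging two digits of the first variable hardly moves Chatterjee's coefficient, but turns the likelihood ratio of a step-function alternative into a conditionally independent copy of itself. Averaging such copies removes the dependence. No asymptotic representation of Chatterjee's coefficient is needed, and neither are contiguity and Le~Cam's lemmas. The proof applies to every family of densities that is differentiable in $L^1$.
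\end{abstract}

{\bf Keywords:} Coupling; Independence test; Invariance; Local power; Rank correlation.

\section{Introduction}\label{sec:intro}

Consider $n$ independent copies of a pair $X=(X^{(1)},X^{(2)})$ with continuous margins, and the hypothesis
\[
H_0:\ X^{(1)}\text{ is independent of }X^{(2)}.
\]
Distribution-free tests of $H_0$ that are consistent against all absolutely continuous alternatives can be built from the coefficients $D_n$ of \citet{Hoeffding}, $R_n$ of \citet{BKR}, and $\tau_n^*$ of \citet{BD}. A more recent option is the coefficient $\xi_n$ of \citet{Chatterjee}, which estimates the dependence measure of \citet{DSS}. The main theorem of \citet{SDH} separates these tests by their behaviour along rotation and mixture alternatives with parameter $n^{-1/2}\Delta_0$. It makes two claims:
\begin{enumerate}[label=(\roman*)]
\item {\it Chatterjee's test has no local power.} Its limiting power equals its level for every $\Delta_0$.
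\item {\it The other three tests have local power.} Their limiting power is close to one for large $\Delta_0$.
\end{enumerate}

The original proof of (i) replaces $\xi_n$ by a $1$-dependent sum, using a representation of \citet{Angus}. It then proves a conditional central limit theorem for this sum jointly with the score, expands the log likelihood ratio, and applies Le~Cam's third lemma. The same representation and lemma underlie the analyses of \citet{CaoBickel} and \citet{Bickel}. \citet{ADN} combine a projection with Stein's method and, under H\"older conditions on the conditional distributions, locate the detection boundary at $n^{-1/4}$. \citet{CGZ} find such boundaries for related graph statistics along smooth copula paths. For (ii), the original proof truncates a spectral expansion of the U-statistics and again changes measure by Le~Cam's lemma.

The contribution of this paper is a proof that needs none of these steps. For (i) we use three elementary properties of $\xi_n$. It moves by $O(1/n)$ when one observation is replaced. It moves by $O(1/n)$ per cut when the first axis is cut into intervals and these are reordered. Under $H_0$, it is independent of the sample of second coordinates. Together with the formula for the variance of an average, these properties show that the laws of $n^{1/2}\xi_n$ under the null and under the alternative merge. The null central limit theorem enters only at the end, to identify the level. For (ii) we write the three statistics in terms of the squared norm of a single sum of independent vectors, and a coupling shows that the alternative merely shifts this sum.

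Several ideas are borrowed. Bounding the power of an invariant test by averaging the likelihood ratio goes back to the work of \citet{Chibisov} on spacings, and was developed by \citet{Lockhart}. Their statistics are exactly invariant under a group that grows with $n$. Here the invariance is approximate, and a fixed finite set of digit exchanges suffices, a device in the spirit of the zero--one law of \citet{HS}. We have not found this argument for $\xi_n$ in the literature. The stability of $\xi_n$ under replacement of one observation is known; see, e.g., \citet[Lemma~4.7]{DHY}. The form of the limit in (ii) is classical for contiguous alternatives \citep{Gregory,GQR,DDB}, and \citet[Section~2]{Bickel} used it to show that the Blum--Kiefer--Rosenblatt test detects every non-additive score. The product structure and second-order projections of the three kernels are also known \citep{NWD,WDM,DHS}. We prove all of these facts where they are needed.

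\section{Rank correlations and independence tests}\label{sec:prelim}

\subsection{The four coefficients}

All samples in this paper are almost surely free of ties. We write $I(\cdot)$ for the indicator function.

\begin{definition}\label{def:xi}
List the observations by increasing first coordinate, and let $r_{[1]},\dots,r_{[n]}$ be the ranks of their second coordinates. Chatterjee's coefficient is
\[
\xi_n\equiv 1-\frac{3\,\Omega}{n^2-1},\qquad \Omega\equiv\sum_{i=1}^{n-1}\big|r_{[i+1]}-r_{[i]}\big|.
\]
\end{definition}

\begin{definition}\label{def:mu}
With $I(w_1,w_2<w_3,w_4)\equiv I\{\max(w_1,w_2)<\min(w_3,w_4)\}$, put
\begin{align*}
\eta(w_1,\dots,w_5)&\equiv\tfrac12\{I(w_1\le w_5)-I(w_2\le w_5)\}\{I(w_3\le w_5)-I(w_4\le w_5)\},\\
\eta^*(w_1,\dots,w_4)&\equiv I(w_1,w_3<w_2,w_4)+I(w_2,w_4<w_1,w_3)\\
&\qquad-I(w_1,w_4<w_2,w_3)-I(w_2,w_3<w_1,w_4).
\end{align*}
For points $(u_1,v_1),(u_2,v_2),\dots$, define kernels of orders $5$, $6$, and $4$ by
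\begin{align*}
h^D&\equiv\eta(u_1,\dots,u_4,u_5)\,\eta(v_1,\dots,v_4,v_5),\\
h^R&\equiv\eta(u_1,\dots,u_4,u_5)\,\eta(v_1,\dots,v_4,v_6),\\
h^{\tau^*}&\equiv\eta^*(u_1,\dots,u_4)\,\eta^*(v_1,\dots,v_4).
\end{align*}
For $\mu\in\{D,R,\tau^*\}$, the coefficient $\mu_n$ is the average of $h^\mu$ over all ordered tuples of distinct observations. We set $c_D=c_R=1$ and $c_{\tau^*}=36$.
\end{definition}

The next lemma is all that we use about the formula for $\xi_n$. Its proof, like all others, is in the appendix.

\begin{lemma}[Stability]\label{lem:stable}
Let $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If two samples of size $n$ share all but $N$ observations, their values of $\xi_n$ differ by at most $9N/n$.
\item If the list $r_{[1]},\dots,r_{[n]}$ is cut into at most $N$ blocks of consecutive entries and the blocks are reordered, then $\xi_n$ changes by at most $3N/n$.
\end{enumerate}
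\end{lemma}

\subsection{Independence tests}

Fix $\alpha\in(0,1)$. Chatterjee's test is calibrated by the following result, which is the only fact about rank correlations that we quote without proof.

\begin{proposition}[{\citealp[Theorem~2.1]{Chatterjee}}]\label{prop:null}
If $X^{(1)}$ and $X^{(2)}$ are independent with continuous distribution functions, then $n^{1/2}\xi_n\to N(0,2/5)$ in distribution.
\end{proposition}

Let $\cH\equiv L^2([0,1]^2)$, with norm $\|\cdot\|$. For independent standard normal variables $\zeta_{jl}$, the Brownian pillow is the random element of $\cH$ given by
\begin{equation}\label{eq:pillow}
B(a,b)\equiv\sum_{j,l\ge1}\frac{\zeta_{jl}}{\pi^2jl}\,2\sin(\pi ja)\sin(\pi lb).
\end{equation}
By the sine expansion of the Brownian bridge, its covariance is $\{\min(a,a')-aa'\}\{\min(b,b')-bb'\}$. In particular $E\|B\|^2=1/36$. The tests considered by \citet{SDH} are
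\[
T^{\xi_n}_\alpha\equiv I\big\{n^{1/2}|\xi_n|>(2/5)^{1/2}z_{1-\alpha/2}\big\},\qquad
T^{\mu_n}_\alpha\equiv I\big(n\mu_n>q^\mu_{1-\alpha}\big),
\]
where $z_{1-\alpha/2}$ is the standard normal quantile and $q^\mu_{1-\alpha}$ is the $(1-\alpha)$-quantile of
\[
c_\mu\sum_{j,l\ge1}\frac{\zeta_{jl}^2-1}{\pi^4j^2l^2}=c_\mu\big(\|B\|^2-1/36\big).
\]
Thus $q^\mu_{1-\alpha}=c_\mu(\kappa^2-1/36)$, where $\kappa$ is the $(1-\alpha)$-quantile of $\|B\|$.

\section{Local power analysis}\label{sec:power}

We first recall the two families of alternatives, with the assumptions of \citet{SDH} unchanged.

\medskip
(A) Rotation alternatives \citep{Konijn}. Take independent mean-zero variables $Y^{(1)},Y^{(2)}$ with densities $f_1,f_2$. For $|\Delta|<1$, let $P_\Delta$ be the law, and $f_\Delta$ the density, of
\[
X=A_\Delta\begin{pmatrix}Y^{(1)}\\Y^{(2)}\end{pmatrix},\qquad
A_\Delta\equiv\begin{pmatrix}1&\Delta\\\Delta&1\end{pmatrix}.
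\]

\begin{assumption}\label{asp:A}
(i) The set $\{f_\Delta>0\}$ is the same for all $\Delta$. (ii) Each $f_k$ is absolutely continuous, and $\rho_k\equiv f_k'/f_k$ is not constant. (iii) The Fisher information at $\Delta=0$ is positive, and $Y^{(k)}$ and $\rho_k(Y^{(k)})$ have finite second moments for $k=1,2$.
\end{assumption}

(B) Mixture alternatives \citep{Farlie,DDB}. Take a product distribution function $F_0=F_1F_2$ and a dependent bivariate distribution function $G$, with continuous and compactly supported densities $f_0$ and $g$. For $0\le\Delta\le1$, let $P_\Delta$ have distribution function $(1-\Delta)F_0+\Delta G$.

\begin{assumption}\label{asp:B}
(i) $G$ is absolutely continuous with respect to $F_0$, and $s\equiv g/f_0-1$ is continuous. (ii) Under $F_0$, $E\{s(X)\mid X^{(1)}\}=0$. (iii) The function $s$ is not of the form $h_1(x^{(1)})+h_2(x^{(2)})$. (iv) The Fisher information at $\Delta=0$ is positive.
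\end{assumption}

For $\Delta_0>0$, let $H_{1,n}(\Delta_0)$ be the hypothesis that the sample is drawn from $P_{\Delta_n}$, where $\Delta_n\equiv n^{-1/2}\Delta_0$. The result to be proved is the following.

\begin{theorem}[{Power analysis; \citealp[Theorem~1]{SDH}}]\label{thm:main}
Fix a family of type (A) satisfying Assumption~\ref{asp:A}, or one of type (B) satisfying Assumption~\ref{asp:B}.
\begin{enumerate}[label=(\roman*)]
\item For every $\Delta_0>0$,
\[
\lim_{n\to\infty}\pr\{T^{\xi_n}_\alpha=1\mid H_{1,n}(\Delta_0)\}=\alpha.
\]
\item For every $\beta>0$ there is a constant $C_\beta>0$ such that, for all $\Delta_0>C_\beta$ and $\mu\in\{D,R,\tau^*\}$,
\[
\lim_{n\to\infty}\pr\{T^{\mu_n}_\alpha=1\mid H_{1,n}(\Delta_0)\}\ge1-\beta.
\]
\end{enumerate}
\end{theorem}

As in the original statement, the family and the level are fixed before $C_\beta$ is chosen, and the existence of the limit in (ii) is part of the claim. One property of the two families lets us treat them together.

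\begin{definition}\label{def:L1}
Let $P_0$ be a product law with continuous marginal distribution functions $F_1,F_2$, and let $E_0$ denote expectation under $P_0$. A family $\{P_\Delta\}$ is \emph{$L^1$-differentiable with score $s$} if $P_\Delta$ has a density $p_\Delta$ with respect to $P_0$ and
\begin{equation}\label{eq:L1}
E_0|p_\Delta-1-\Delta s|=o(\Delta)\qquad\text{as }\Delta\downarrow0.
\end{equation}
This forces $E_0s=0$. The \emph{interaction} of the score is $s^\circ\equiv s-E_0(s\mid X^{(1)})-E_0(s\mid X^{(2)})$.
\end{definition}

\begin{proposition}[The two families]\label{prop:families}
The families in Theorem~\ref{thm:main} are $L^1$-differentiable, and their interactions do not vanish $P_0$-almost surely.
\end{proposition}

Let $Z=(U,V)\equiv(F_1(X^{(1)}),F_2(X^{(2)}))$. For $z=(u,v)$, define $\psi_z\in\cH$, and then $\theta\in\cH$, by
\[
\psi_z(a,b)\equiv\{I(u\le a)-a\}\{I(v\le b)-b\},\qquad \theta\equiv E_0(s\,\psi_Z).
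\]

\begin{theorem}[Limiting distributions]\label{thm:limits}
For any $L^1$-differentiable family and any $\Delta_0>0$, the following hold under $H_{1,n}(\Delta_0)$:
\begin{enumerate}[label=(\roman*)]
\item $n^{1/2}\xi_n\to N(0,2/5)$ in distribution;
\item $n\mu_n\to c_\mu(\|B+\Delta_0\theta\|^2-1/36)$ in distribution for $\mu\in\{D,R,\tau^*\}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows in a few lines, because a nonzero interaction gives $\theta\ne0$.

\begin{remark}
The three tests in Theorem~\ref{thm:main}(ii) have the same limiting power, $\pr(\|B+\Delta_0\theta\|>\kappa)$, and one may take $C_\beta=\{\kappa+(36\beta)^{-1/2}\}/\|\theta\|$.
\end{remark}

\begin{remark}
The original proof needs the conditional centring in Assumption~\ref{asp:B}(ii) for its conditional central limit theorem. We do not use this condition, nor compactness of the supports. Theorem~\ref{thm:limits} holds for mixtures with any $G$ that is absolutely continuous with respect to $F_0$, even if the Fisher information is infinite.
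\end{remark}

\section{Discussion}\label{sec:dis}

The proof gives a reason for the lack of power that involves no covariance calculation. Chatterjee's coefficient compares only neighbours along the first axis. It therefore cannot tell whether the second variable depends on the first digit of $U$, or on the second, or on the $M$th. These $M$ alternatives are conditionally uncorrelated, so their average is close to a law under which $U$ carries no information about $V$. The coefficients $D_n$, $R_n$, and $\tau_n^*$ use the global order of both axes and have no such symmetry.

The argument is confined to the scale $n^{-1/2}$ of Theorem~\ref{thm:main}. It does not recover the finer $n^{-1/4}$ boundary that \citet{ADN} obtain under smoothness conditions.

\appendix

\section{Proofs}\label{sec:proofs}

Under $P_0$, the vector $Z$ is uniform on $[0,1)^2$ and determines $X$ almost surely. Except in Section~\ref{sec:families}, we therefore regard $p_\Delta$ and $s$ as functions on the unit square, so that $p_\Delta$ is the Lebesgue density of $Z$ under $P_\Delta$. The transformed observations $Z_i=(U_i,V_i)$ almost surely have the same ranks as the original ones. We write $E_\Delta$ for expectation when they are drawn from $p_\Delta$, and $\|w\|_1\equiv E_0|w|$.

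We use three textbook tools. The first is maximal coupling: for densities $p$ and $p'$, there are random vectors with these densities that differ with probability $\|p-p'\|_1/2$. The second is the Hoeffding decomposition \citep[Section~11.4]{vdV}, recalled in Section~\ref{sec:ii}. The third is the central limit theorem in a separable Hilbert space: for independent copies $W_i$ of a centred $W$ with $E\|W\|^2<\infty$, the sum $n^{-1/2}\sum_{i\le n}W_i$ converges in distribution to the centred Gaussian element with the covariance of $W$ \citep[Section~1.8]{vdVW}.

\subsection{Proof of Lemma~\ref{lem:stable}}

\begin{proof}
(i) Delete one observation from a sample of size at most $n$. By the triangle inequality, dropping its entry from the list of ranks lowers $\Omega$ by an amount in $[0,2(n-1)]$. Re-ranking the other entries then lowers each remaining term by $0$ or $1$. The total decrease lies in $[0,3(n-1)]$. Hence both samples have a value of $\Omega$ that exceeds the value for their common part by an amount in $[0,3(n-1)N]$. Multiply by $3/(n^2-1)$.

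(ii) Only the fewer than $N$ terms of $\Omega$ that join two blocks are replaced, and each term lies in $[0,n-1]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}(i)}

\begin{proof}
Let $\varphi$ be $1$-Lipschitz with $|\varphi|\le1$, and put $\varphi_n\equiv\varphi(n^{1/2}\xi_n)$. By Proposition~\ref{prop:null}, it suffices to show that $E_{\Delta_n}\varphi_n-E_0\varphi_n\to0$.

{\bf Step I: pass to a step function.} Let $K\ge2$, and let $t$ be a function with $E_0t=0$ that is constant on each cell of the regular $K\times K$ grid. Such functions, with $K$ arbitrary, approximate $s$ in $L^1$. Take $n$ so large that $1+\Delta_nt$ is a density, and put
\[
L_1\equiv\prod_{i=1}^n\{1+\Delta_nt(U_i,V_i)\}.
\]
Couple a sample from $p_{\Delta_n}$ with a sample from $1+\Delta_nt$, maximally and independently for each observation. The expected number of disagreements is $n\|p_{\Delta_n}-1-\Delta_nt\|_1/2$. Lemma~\ref{lem:stable}(i) and \eqref{eq:L1} give
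\begin{equation}\label{eq:step1}
|E_{\Delta_n}\varphi_n-E_0(\varphi_nL_1)|\le\tfrac92n^{1/2}\|p_{\Delta_n}-1-\Delta_nt\|_1\le\tfrac92\Delta_0\|s-t\|_1+o(1).
\end{equation}

{\bf Step II: exchange digits.} Let $\sigma_j(u)$ be the number obtained from $u\in[0,1)$ by exchanging its first and $j$th digits in base $K$. The map $\sigma_j$ is an involution that permutes the $K^j$ intervals $[lK^{-j},(l+1)K^{-j})$ by translations. Put
\[
L_j\equiv\prod_{i=1}^n\{1+\Delta_nt(\sigma_j(U_i),V_i)\}.
\]
Replacing every $U_i$ by $\sigma_j(U_i)$ preserves the null distribution and turns $L_j$ into $L_1$. It also reorders the list $r_{[1]},\dots,r_{[n]}$ in at most $K^j$ blocks, so by Lemma~\ref{lem:stable}(ii) it changes $\varphi_n$ by at most $3K^jn^{-1/2}$. Since $L_1\ge0$ and $E_0L_1=1$, we get $|E_0(\varphi_nL_j)-E_0(\varphi_nL_1)|\le3K^jn^{-1/2}$. Thus, for fixed $M$, the average $\bar L\equiv M^{-1}\sum_{j=1}^ML_j$ satisfies
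\begin{equation}\label{eq:step2}
|E_0(\varphi_nL_1)-E_0(\varphi_n\bar L)|\le3K^Mn^{-1/2}.
\end{equation}

{\bf Step III: average.} The variable $L_j$ depends on $U_1,\dots,U_n$ only through their $j$th digits, and under the null all digits are independent and uniform. Given $V_1,\dots,V_n$, the variables $L_1,\dots,L_M$ are therefore independent and identically distributed. With $L^*\equiv E_0(L_1\mid V_1,\dots,V_n)$, it follows that
\[
E_0\{(\bar L-L^*)^2\}\le\frac{E_0(L_1^2)}{M}=\frac{\{1+\Delta_n^2E_0(t^2)\}^n}{M}\le\frac{\exp\{\Delta_0^2E_0(t^2)\}}{M}.
\]
Given $V_1,\dots,V_n$, the list $r_{[1]},\dots,r_{[n]}$ is a uniform random permutation under the null. So $\varphi_n$ is independent of $L^*$, and $E_0(\varphi_nL^*)=E_0\varphi_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step3}
|E_0(\varphi_n\bar L)-E_0\varphi_n|\le M^{-1/2}\exp\{\Delta_0^2E_0(t^2)/2\}.
\end{equation}

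Add \eqref{eq:step1}--\eqref{eq:step3}, and let first $n\to\infty$, then $M\to\infty$, and finally $\|s-t\|_1\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits}(ii)}\label{sec:ii}

\begin{proof}
We have $\|\psi_z\|\le1$. Under the null, $\psi_Z$ is centred and has the covariance of $B$. Moreover, $\langle\psi_z,\psi_{z'}\rangle=\gamma(u,u')\gamma(v,v')$, where
\[
\gamma(u,u')\equiv\int_0^1\{I(u\le w)-w\}\{I(u'\le w)-w\}\,\dd w=\frac13-\max(u,u')+\frac{u^2+u'^2}{2}.
\]

{\bf Step I: project the kernel.} Let $h=h^\mu$. Under the null, a conditional expectation of $h$ given some of the $Z_i$ is the product of the conditional expectations of its two factors. Each factor changes sign when arguments $1$ and $2$ are exchanged, and when arguments $3$ and $4$ are exchanged. Hence the conditional expectation of $h$ given at most two observations vanishes, unless one index is in $\{1,2\}$ and the other is in $\{3,4\}$. These four pairs of indices yield the same function, since the signs of the two factors cancel. For the pair $\{1,3\}$ and $u<u'$,
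\begin{align*}
E_0\,\eta(u,U_2,u',U_4,U_5)&=\tfrac12\gamma(u,u'),\\
E_0\,\eta^*(u,U_2,u',U_4)&=(1-u')^2+u^2-\int_u^1\min(w,u')\,\dd w=3\gamma(u,u'),
\end{align*}
and both left-hand sides are symmetric in $(u,u')$. So the common function is $(c_\mu/4)\langle\psi_z,\psi_{z'}\rangle$.

The Hoeffding decomposition is the identity $h=\sum_Sh_S$, where $S$ ranges over sets of argument indices and
\[
h_S\equiv\sum_{S'\subset S}(-1)^{|S\setminus S'|}E_0(h\mid Z_i,\ i\in S').
\]
Each $h_S$ is a bounded function of $|S|$ points and has Lebesgue integral zero in each of them. Averaging over tuples of distinct observations gives
\begin{equation}\label{eq:hoeffding}
\mu_n=\frac{c_\mu}{n(n-1)}\sum_{i\ne j}\langle\psi_{Z_i},\psi_{Z_j}\rangle+\sum_{|S|\ge3}H_{n,S},
\end{equation}
where $H_{n,S}$ is the average of $h_S$.

{\bf Step II: bound the remainder.} Let $|S|=\ell\ge3$, and expand $E_{\Delta_n}(H_{n,S}^2)$ as an average over pairs of $\ell$-tuples. A fraction $O(n^{-j})$ of these pairs share exactly $j$ observations. Each of the $2(\ell-j)$ unshared observations occurs in only one factor $h_S$, so its density $p_{\Delta_n}$ may be replaced by $p_{\Delta_n}-1$ in the expectation. By \eqref{eq:L1}, $\|p_{\Delta_n}-1\|_1=O(n^{-1/2})$, so the expectation for such a pair is $O(n^{-(\ell-j)})$. Hence $E_{\Delta_n}(H_{n,S}^2)=O(n^{-\ell})$, and $nH_{n,S}\to0$ in probability.

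The bounded variables $\|\psi_{Z_i}\|^2$ have mean tending to $E\|B\|^2=1/36$, so their average tends to $1/36$ in probability. With $W_n\equiv n^{-1/2}\sum_i\psi_{Z_i}$, equation~\eqref{eq:hoeffding} becomes
\begin{equation}\label{eq:norm}
n\mu_n=c_\mu\frac{n}{n-1}\big(\|W_n\|^2-1/36\big)+o_p(1).
\end{equation}

{\bf Step III: find the shift.} Couple each $Z_i$ maximally with a uniform $Z_i'$, independently over $i$, and put $W_n'\equiv n^{-1/2}\sum_i\psi_{Z_i'}$. Then $W_n'\to B$ in distribution. By \eqref{eq:L1}, the difference $W_n-W_n'$ has mean
\[
n^{1/2}E_0\{(p_{\Delta_n}-1)\psi_Z\}\to\Delta_0\theta.
\]
Its expected squared distance from this mean is at most $E\|\psi_{Z_1}-\psi_{Z_1'}\|^2\le4\,\pr(Z_1\ne Z_1')\to0$. Thus $W_n\to B+\Delta_0\theta$ in distribution, and \eqref{eq:norm} gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:families}}\label{sec:families}

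\begin{proof}
{\bf (A)} Assumption~\ref{asp:A}(i) provides the density $p_\Delta=f_\Delta/f_0$, where $f_0(y)=f_1(y^{(1)})f_2(y^{(2)})$. For $0\le r<1$, put $(\cT_rw)(x)\equiv(1-r^2)^{-1}w(A_r^{-1}x)$, so that $f_r=\cT_rf_0$. The maps $\cT_r$ are isometries of $L^1(\mathbb R^2)$. As $r\to0$, we have $\cT_rw\to w$ in $L^1$ for continuous $w$ of compact support, and hence for all integrable $w$.

For $x\ne0$, each coordinate of $A_r^{-1}x$ is a non-constant rational function of $r$, and so is smooth and piecewise strictly monotone. The chain rule for absolutely continuous functions therefore gives
\[
f_\Delta-f_0=\int_0^\Delta\cT_rw_r\,\dd r,\qquad
w_r(y)\equiv\frac{2r}{1-r^2}f_0(y)-\nabla f_0(y)^{\top}A_r^{-1}\begin{pmatrix}y^{(2)}\\y^{(1)}\end{pmatrix}.
\]
The four functions $y^{(j)}\partial_kf_0(y)=y^{(j)}\rho_k(y^{(k)})f_0(y)$ are integrable, by Assumption~\ref{asp:A}(iii) and the Cauchy--Schwarz inequality. Hence $w_r$, and with it $\cT_rw_r$, tends in $L^1(\mathbb R^2)$ to $w_0=sf_0$, where
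\[
s(y)\equiv-y^{(2)}\rho_1(y^{(1)})-y^{(1)}\rho_2(y^{(2)}).
\]
This proves \eqref{eq:L1}. Since $f_k$ and $f_k'$ are integrable, $E\rho_k(Y^{(k)})=\int f_k'=0$. As also $EY^{(k)}=0$, we get $s^\circ=s$. Finally, $E_0(s^2)$ is the Fisher information, which is positive.

{\bf (B)} Here $p_\Delta=1+\Delta s$ exactly, so \eqref{eq:L1} holds. If $s^\circ=0$ almost surely, then
\[
s(x^{(1)},x^{(2)})=s(x^{(1)},y^{(2)})+s(y^{(1)},x^{(2)})-s(y^{(1)},y^{(2)})
\]
for almost all $x,y$ in the open product set $\{f_0>0\}$ on which $s$ is defined. By continuity this holds for all such $x,y$. Fixing $y$ contradicts Assumption~\ref{asp:B}(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Proposition~\ref{prop:families}, Theorem~\ref{thm:limits} applies, and its part (i) gives claim (i).

For (ii), condition on all $\zeta_{jl}$ in \eqref{eq:pillow} except $\zeta_{11}$. Then $\|B+\Delta_0\theta\|^2$ is a polynomial of degree two in $\zeta_{11}$, so its law has no atoms. Theorem~\ref{thm:limits}(ii) now shows that the power of each of the three tests converges to $\pr(\|B+\Delta_0\theta\|>\kappa)$.

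Functions of $U$ alone or of $V$ alone are orthogonal to $\psi_Z(a,b)$, and $s^\circ$ is orthogonal to all bounded functions of this kind. Therefore
\[
\theta(a,b)=E_0\{s^\circ\psi_Z(a,b)\}=\int_0^a\int_0^bs^\circ(u,v)\,\dd v\,\dd u.
\]
This continuous function is not identically zero, because $s^\circ$ does not vanish almost everywhere. So $\|\theta\|>0$. If $\Delta_0>C_\beta\equiv\{\kappa+(36\beta)^{-1/2}\}/\|\theta\|$, the triangle inequality and Markov's inequality give
\[
\pr(\|B+\Delta_0\theta\|\le\kappa)\le\pr\{\|B\|>(36\beta)^{-1/2}\}\le36\beta\,E\|B\|^2=\beta.\qedhere
\]
\end{proof}

\end{document}
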